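# Sharp Lebesgue inequalities for the greedy algorithm outside a small set of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrigós, Hernández and Oikhberg proved that the Lebesgue constants of a quasi-greedy basis satisfy $C_N\approx\max\{\mu(N),k_N\}$, where $\mu(N)$ measures the failure of democracy and $k_N$ measures conditionality. Albiac, Ansorena and Berná found the corresponding formula for arbitrary bases. We show that, for each vector, the conditionality term is needed only at a small proportion of the steps. For a quasi-greedy basis, the inequality
$$\|x-G_nx\|\le c\,(\mu(n)+t)\,\sigma_n(x)$$
fails for at most $2^{-t}M$ of the first $M$ steps, and this exponential decay is optimal. For every basis of a Banach or quasi-Banach space and every $0\le\varepsilon\le 1/2$, we determine the order of the best Lebesgue constant valid outside a proportion $\varepsilon$ of the steps. The case $\varepsilon=0$ gives the two earlier theorems. We also determine the mean Lebesgue constant, and deduce that a basis of a Banach space is almost greedy exactly when it is greedy on average.

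## 1. Introduction

### 1.1. Notation

Let $X$ be an infinite-dimensional real or complex $p$-Banach space, $0<p\le1$, so that $\|x+y\|^p\le\|x\|^p+\|y\|^p$. Banach spaces are the case $p=1$. A *basis* is a bounded sequence $(e_i)$ with dense span and uniformly bounded biorthogonal functionals $(e_i^*)$. This includes all seminormalized Schauder bases.

Write $x_i=e_i^*(x)$ and $\|x\|_\infty=\max_i|x_i|$. Let $a_1(x)\ge a_2(x)\ge\cdots$ be the nonincreasing rearrangement of the null sequence $(|x_i|)$. For finite $A$, put $S_Ax=\sum_{i\in A}x_ie_i$ and $\mathbf 1_A=\sum_{i\in A}e_i$. Let $\Sigma_n$ be the set of linear combinations of at most $n$ basis vectors, and let $\sigma_n(x)=\inf_{y\in\Sigma_n}\|x-y\|$.

A finite set $\Gamma$ is *greedy* for $x$ if $|x_i|\ge|x_j|$ whenever $i\in\Gamma$ and $j\notin\Gamma$. A *greedy ordering* is an injection $\pi:\mathbb N\to\mathbb N$ for which every $\Gamma_n=\{\pi(1),\dots,\pi(n)\}$ is greedy. Given such an ordering, put
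$$G_nx=S_{\Gamma_n}x,\qquad \rho_n(x)=\frac{\|x-G_nx\|}{\sigma_n(x)},$$
with $G_0x=0$ and $0/0=0$. Statements about all $x$, and suprema over $x$, always include all greedy orderings. The Lebesgue constant is $C_N=\sup_x\rho_N(x)$.

We use the standard parameters
$$k_N=\sup_{|A|\le N}\|S_A\|,\qquad \mu(N)=\sup_{1\le|A|=|B|\le N}\frac{\|\mathbf 1_A\|}{\|\mathbf 1_B\|},$$
$$g_N=\max_{0\le j\le N}\sup_{f\ne0}\frac{\|f-G_jf\|}{\|f\|},\qquad \lambda_N=\max_{1\le j\le N}\sup_{f\neq0}\frac{\varphi(j)\,a_j(f)}{\|f\|},$$
where $\varphi(j)=\sup\{\|z\|:z\in\Sigma_j,\ \|z\|_\infty\le1\}$. Up to a factor depending only on $p$, $\lambda_N$ is the squeeze symmetry parameter of [1].

The basis is *quasi-greedy* with constant $K$ if $\|G_nx\|\le K\|x\|$ for all $n$ and $x$. It is *democratic* if $\mu$ is bounded. By [9], the *almost greedy* bases of Banach spaces are those with both properties.

### 1.2. Previous results

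The main theorem of Garrigós, Hernández and Oikhberg [11] states that, for quasi-greedy bases of Banach spaces,
$$C_N\approx\max\{\mu(N),k_N\}.\tag{1.1}$$
Estimates for general bases followed in [7]. The best known general result is the theorem of Albiac, Ansorena and Berná [1]: for every basis,
$$C_N\approx\max\{\lambda_N,k_N\},\tag{1.2}$$
with constants depending only on $p$. See [4] for recent results on related Lebesgue parameters. Even for almost greedy bases, $C_N$ can grow like $\log N$. This happens for the Lindenstrauss basis and for the Haar system in $BV(\mathbb R^d)$, $d>1$ [11, §6].

One known way to avoid the term $k_N$ is to take extra steps. For almost greedy bases, $\lceil(1+\varepsilon)n\rceil$ greedy steps achieve the error $O_\varepsilon(\sigma_n(x))$ [9]. Quantitatively, [11, Theorem 1.3] gives, for quasi-greedy bases,
$$\|x-G_{n+r}x\|\lesssim\Big(1+\frac{\sup_{|A|=n}\|\mathbf 1_A\|}{\inf_{|B|=r}\|\mathbf 1_B\|}\Big)\sigma_n(x).\tag{1.3}$$
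These results compare errors at different steps. Since $\sigma_n(x)$ can decrease arbitrarily fast, they do not directly bound $\rho_n(x)$.

Other work concerns sequences of steps prescribed independently of $x$ [14], averages of the greedy sums themselves [5], and isometric questions for enlarged greedy sums [6].

### 1.3. New results

Formulas (1.1) and (1.2) are sharp for the *largest* of the ratios $\rho_1(x),\dots,\rho_N(x)$. We strengthen them to sharp estimates for all upper quantiles of these ratios, from the maximum down to the median, and for their mean.

For $0\le\varepsilon\le1/2$, let $C_N(\varepsilon)$ be the least $C$ such that
$$\#\{1\le n\le M:\rho_n(x)>C\}\le\varepsilon M\qquad(x\in X,\ 1\le M\le N).$$
Define also the mean and the oversampled Lebesgue constants
$$\overline C_N=\sup_x\max_{M\le N}\frac1M\sum_{n=1}^M\rho_n(x),\qquad O_N(\varepsilon)=\sup_x\max_{1\le n\le N}\frac{\|x-G_{n+\lfloor\varepsilon n\rfloor}x\|}{\sigma_n(x)}.$$
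The sequence $C_n$ is nondecreasing: add a large multiple of $e_i$ to $x$ and let $i\to\infty$. Hence $C_N(0)=O_N(0)=C_N$.

For $0\le\varepsilon\le1$, call a pair $(f,A)$ *$\varepsilon$-admissible* if at least $\lfloor\varepsilon|A|\rfloor$ indices $i\notin A$ satisfy $|f_i|\ge\|S_Af\|_\infty$. Put
$$k_N(\varepsilon)=\sup\{\|S_Af\|:\ \|f\|\le1,\ |A|\le N,\ (f,A)\text{ is $\varepsilon$-admissible}\}.$$
This is nonincreasing in $\varepsilon$, and $k_N(0)=k_N$.

**Theorem 1.** *Consider any basis of a $p$-Banach space, and let $0\le\varepsilon\le1/2$.*

*(a) For each $x$ there is a set $E_\varepsilon(x)\subset\mathbb N$, depending only on $p$, $\varepsilon$ and $(a_j(x))$, such that $|E_\varepsilon(x)\cap[1,M]|\le\varepsilon M$ for all $M$, and*
$$\|x-G_nx\|^p\le\big(g_n^p+21\lambda_n^p+4k_n(\varepsilon)^p\big)\,\sigma_n(x)^p\qquad(n\notin E_\varepsilon(x)).$$

*(b) Put $\Theta=\max\{g_N,\lambda_N,k_N(\varepsilon)\}$. Then*
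$$28^{-1/p}\,\Theta\le C_N(\varepsilon)\le26^{1/p}\,\Theta .$$
*The same two bounds hold for $O_N(\varepsilon)$.*

Since $g_N^p\le1+k_N^p$, the case $\varepsilon=0$ is (1.2). For $\varepsilon>0$, part (b) shows that discarding a proportion $\varepsilon$ of the steps gains as much as oversampling by the factor $1+\varepsilon$.

**Theorem 2.** *For any basis of a $p$-Banach space, any $x$, and all integers $r,M\ge1$,*
$$\#\{n\le M:\rho_n(x)^p>g_n^p+(21+8r)\lambda_n^p\}\le2^{-r}M.$$
*Moreover, with constants depending only on $p$,*
$$\overline C_N\approx\max\{g_N,\lambda_N\}.$$

In the setting of [11] we obtain the following.

**Theorem 3.** *Consider a quasi-greedy basis of a Banach space, with constant $K$. The constants in (a)–(c) depend only on $K$.*

*(a) For all $N$ and $0\le\varepsilon\le1/2$,*
$$C_N(\varepsilon)\approx O_N(\varepsilon)\approx\max\{\mu(N),k_N(\varepsilon)\},\qquad \overline C_N\approx\mu(N).$$

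*(b) For all $x$, $M\ge1$ and $t\ge1$,*
$$\#\big\{n\le M:\ \|x-G_nx\|>c\,(\mu(n)+t)\,\sigma_n(x)\big\}\le2^{-t}M.$$

*(c) For all $x$ and $1\le r\le n$,*
$$\|x-G_{n+r}x\|\le c\,\big(\mu(n)+\log(n/r)\big)\,\sigma_n(x).$$

*(d) If $X$ is superreflexive, (b) holds with $\mu(n)+t^\alpha$ in place of $\mu(n)+t$, where $c$ and $\alpha\in(0,1)$ depend on $X$ and $K$.*

Thus (1.1) is the endpoint $\varepsilon=0$ of (a), and $k_N$ is absent from the formula for the mean.

**Corollary 4.** *For a basis of a Banach space, the following are equivalent:*

1. *the basis is almost greedy;*
2. $\sup_N\overline C_N<\infty$;
3. $\sup_NC_N(1/2)<\infty$.

*In this case, for every $x$ and every sequence $\omega_n\to\infty$, the inequality $\|x-G_nx\|\le\omega_n\sigma_n(x)$ holds on a set of natural density one.*

For example, the Haar system in $BV(\mathbb R^d)$, $d>1$, has $C_N\approx\log N$ but $\overline C_N\approx1$. For this system, (c) also replaces the factor $n/r$ in (1.3) by $1+\log(n/r)$. Section 7 shows that (b) and (c) are optimal.

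The exceptional set must depend on $x$, because $C_n\gtrsim k_n$ for every $n$. To my knowledge, the exceptional-set and mean estimates are new, as is the two-sided formula for $O_N(\varepsilon)$ when $\varepsilon>0$.

## 2. Preliminaries

Splitting a support into pieces gives $\varphi(m)^p\le\lceil m/j\rceil\varphi(j)^p$. Consequently, for $1\le j\le N$,
$$z\in\Sigma_m,\quad\|z\|_\infty\le b\,a_j(f)\quad\Longrightarrow\quad\|z\|^p\le\lceil m/j\rceil\,b^p\lambda_N^p\|f\|^p.\tag{2.1}$$
Subtracting $y\in\Sigma_n$ changes at most $n$ coefficients, so
$$a_{n+j}(x)\le a_j(x-y)\qquad(j\ge1).\tag{2.2}$$
If $(f,A)$ is $\varepsilon$-admissible, $A\ne\emptyset$ and $\varepsilon\le1/2$, then
$$\|S_Af\|_\infty\le a_j(f),\qquad\text{where } j=\lfloor\varepsilon|A|\rfloor+1\le|A|.\tag{2.3}$$

**Lemma 5.** *For $\varepsilon,\delta\in[0,1]$ and integers $r\ge1$,*
$$k_N(\varepsilon\delta)^p\le k_N(\varepsilon)^p+k_N(\delta)^p,\qquad k_N(2^{-r})^p\le2r\lambda_N^p.$$

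*Proof.* Let $(f,A)$ be $\varepsilon\delta$-admissible. Let $A_1\subset A$ consist of $\lfloor\varepsilon|A|\rfloor$ indices at which $|f_i|$ is largest. The indices of $A_1$ show that $(f,A\setminus A_1)$ is $\varepsilon$-admissible. Since $\delta|A_1|\le\varepsilon\delta|A|$, the pair $(f,A_1)$ is $\delta$-admissible. This proves the first inequality.

By (2.3) and (2.1), $k_N(1/2)^p\le2\lambda_N^p$. The second inequality follows by iterating the first. ∎

The next lemma uses decompositions of the kind introduced in [13] and developed in [9, 11].

**Lemma 6.** *Let $x\in X$, $y\in\Sigma_n$ and $f=x-y$.*

*(i) We have $\|x-G_{2n}x\|^p\le(g_n^p+8\lambda_n^p)\|f\|^p$.*

*(ii) If $0\le r\le R\le n$ are integers, $\delta\in[0,1]$ and $\lfloor\delta(R-r)\rfloor\le r$, then*
$$\|G_{n+R}x-G_{n+r}x\|^p\le\big(\lambda_n^p+k_n(\delta)^p\big)\|f\|^p.$$

*Proof.* (i) The vector
$$v=(x-G_{2n}x)-(f-G_nf)=y-G_{2n}x+G_nf$$
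belongs to $\Sigma_{4n}$. By (2.2), $\|v\|_\infty\le a_{2n}(x)+a_n(f)\le2a_n(f)$. So (2.1) gives $\|v\|^p\le8\lambda_n^p\|f\|^p$. Also $\|f-G_nf\|\le g_n\|f\|$, and (i) follows.

(ii) Choose $P\supset\operatorname{supp}y$ with $|P|=n$, and let $W=\Gamma_{n+R}\setminus\Gamma_{n+r}$, where the $\Gamma_j$ are the greedy sets of $x$. The coefficients of $f$ and $x$ agree outside $P$, so
$$S_Wx=S_{W\cap P}x+S_{W\setminus P}f.$$

Suppose $j=|W\cap P|\ge1$. Then $|\Gamma_n\setminus P|=|P\setminus\Gamma_n|\ge j$, and hence $\|S_Wx\|_\infty\le a_j(f)$. By (2.1), $\|S_{W\cap P}x\|\le\lambda_n\|f\|$. This bound is trivial if $j=0$.

The set $\Gamma_{n+r}\setminus P$ is disjoint from $W$ and has at least $r\ge\lfloor\delta|W\setminus P|\rfloor$ elements. On it, $|f_i|\ge\|S_Wx\|_\infty$. Thus $(f,W\setminus P)$ is $\delta$-admissible, and $\|S_{W\setminus P}f\|\le k_n(\delta)\|f\|$. ∎

Combine (i) with the case $R=n$ of (ii), and take the infimum over $y$. We obtain
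$$\|x-G_{n+r}x\|^p\le\big(g_n^p+9\lambda_n^p+k_n(\delta)^p\big)\sigma_n(x)^p\qquad\text{if }\lfloor\delta n\rfloor\le r\le n.\tag{2.4}$$
This proves the upper bound for $O_N(\varepsilon)$. It also proves Theorem 1(a) for $\varepsilon=0$, with $E_0(x)=\emptyset$.

## 3. The exceptional set

We sort the coefficients remaining after step $n$ into geometric levels. A step is exceptional if the first remaining level is very short compared with later ones. Such a step must lie close to the end of a level, and this makes it rare. The argument is in the spirit of Borel's growth lemma for monotone functions.

Fix $x$ and $0<\varepsilon\le1/2$. For $l\in\mathbb Z$, put
$$d_l=\#\{j:a_j(x)^p>4^{-l}\}.$$
These numbers are finite and nondecreasing in $l$. If $n\ge1$ and $a_{n+1}(x)>0$, define $l=l(n)$ by
$$4^{-l}<a_{n+1}(x)^p\le4^{1-l},$$
and put
$$D_s=D_s(n)=\min\{d_{l+s},2n\}-n\qquad(s\ge0).$$
Then $1\le D_0\le D_1\le\dots\le n$.

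Let $E_\varepsilon(x)$ be the set of $n\ge1$ such that $a_{n+1}(x)>0$ and
$$D_s-D_0>\frac{2^{s+1}}{\varepsilon}D_0\qquad\text{for some }s\ge1.\tag{3.1}$$

**Lemma 7.** *For every $M\ge1$, $\ |E_\varepsilon(x)\cap[1,M]|\le\varepsilon M$.*

*Proof.* Put
$$b_l=\min\{d_l,2M\},\qquad w_l=\sum_{s\ge1}2^{-s}(b_{l+s}-b_{l+s-1}).$$
The sequence $(b_l)$ is nondecreasing with values in $[0,2M]$. Summing first over $l$ gives $\sum_{l\in\mathbb Z}w_l\le2M$.

Let $n\le M$ be exceptional, let $l=l(n)$, and take $s$ as in (3.1). Since $D_s>D_0$, we have $d_l<2n$. Hence $D_0=d_l-n$ and $b_l=d_l$. Therefore
$$\frac{2^{s+1}}\varepsilon(d_l-n)<D_s-D_0\le b_{l+s}-b_l\le2^sw_l,$$
so that
$$1\le d_l-n<\varepsilon w_l/2.$$
For each $l$, at most $\varepsilon w_l/2$ integers $n$ satisfy this condition. Summing over $l$ proves the lemma. ∎

Membership of $n$ in $E_\varepsilon(x)$ is determined by $a_{n+1}(x),\dots,a_{2n}(x)$. By Lemma 7, every interval $[(1-\varepsilon)N,N]$ contains a nonexceptional step. Such a step can therefore be found from the $2N$ largest coefficients, without evaluating any norm.

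## 4. The upper bound in Theorem 1

Let $0<\varepsilon\le1/2$ and $n\notin E_\varepsilon(x)$. Fix $y\in\Sigma_n$ and put $f=x-y$. By Lemma 6(i), it suffices to prove
$$\|G_{2n}x-G_nx\|^p\le\big(13\lambda_n^p+4k_n(\varepsilon)^p\big)\|f\|^p.\tag{4.1}$$
The left side vanishes if $a_{n+1}(x)=0$, so assume $a_{n+1}(x)>0$.

Let $l=l(n)$ and $r=D_0$. Since $n+r\le d_l$, (2.2) gives
$$4^{-l}<a_{n+r}(x)^p\le a_r(f)^p.$$
Put $D_{-1}=0$ and
$$z_s=G_{n+D_s}x-G_{n+D_{s-1}}x\qquad(s\ge0).$$
Every nonzero coefficient whose rank lies in $(n,2n]$ occurs in exactly one $z_s$. Thus $G_{2n}x-G_nx=\sum_{s\ge0}z_s$, with finitely many nonzero terms.

By the definition of the levels,
$$\|z_s\|_\infty^p\le4^{1-l-s}\le4^{1-s}a_r(f)^p.\tag{4.2}$$
Choose the integer $q\ge1$ with $1/\varepsilon\le2^q<2/\varepsilon$. Since $n$ is not exceptional,
$$D_s-r\le2^{s+1}r/\varepsilon\le2^{s+q+1}r\qquad(s\ge1).\tag{4.3}$$
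We split the sum into three parts.

*The first level.* We have $z_0\in\Sigma_r$ and $r\le n$. By (4.2) and (2.1),
$$\|z_0\|^p\le4\lambda_n^p\|f\|^p.$$

*The levels $s>q$.* By (4.3), $z_s$ has at most $2^{s+q+1}r$ terms. Hence (4.2) and (2.1) give
$$\sum_{s>q}\|z_s\|^p\le\sum_{s>q}2^{s+q+1}4^{1-s}\lambda_n^p\|f\|^p=8\lambda_n^p\|f\|^p.$$

*The levels $1\le s\le q$.* Their sum is $G_{n+D_q}x-G_{n+r}x$. By (4.3) and $\varepsilon\le1/2$,
$$D_q-r\le4r/\varepsilon^2\le r/\varepsilon^4.$$
Apply Lemma 6(ii) with $R=D_q$ and $\delta=\varepsilon^4$, and then Lemma 5:
$$\Big\|\sum_{s=1}^qz_s\Big\|^p\le\big(\lambda_n^p+k_n(\varepsilon^4)^p\big)\|f\|^p\le\big(\lambda_n^p+4k_n(\varepsilon)^p\big)\|f\|^p.$$

Adding the three estimates proves (4.1), and hence Theorem 1(a). All the parameters are nondecreasing in $n$, so $C_N(\varepsilon)^p\le26\,\Theta^p$. ∎

## 5. The lower bound in Theorem 1

The test vectors below adapt those of [11, §3]. They must now detect each parameter throughout an interval of steps.

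Let $C=C_N(\varepsilon)$. Call $n$ *good* for a vector $x$ with a given greedy ordering if $\|x-G_nx\|\le C\sigma_n(x)$, and *bad* otherwise. For each $M\le N$, at most $\varepsilon M\le M/2$ steps in $[1,M]$ are bad. In particular, step $1$ is always good. Taking $x=e_1+e_2$ shows that $C\ge1$.

**Step 1: $\lambda_N^p\le12C^p$.** Let $1\le j\le N$, $m=\lceil j/6\rceil$ and $f\in X$. Let $z\in\operatorname{span}\{e_i:i\in A\}$, where $|A|=m$ and $\|z\|_\infty\le a_j(f)$. Since $\varphi(j)^p\le6\varphi(m)^p$, it suffices to show that
$$\|z\|^p\le2C^p\|f\|^p.\tag{5.1}$$
Consider the three vectors
$$x^{(\theta)}=f-S_Af+\theta z,\qquad\theta\in\{-1,0,1\}.$$
They satisfy $\sigma_n(x^{(\theta)})\le\|f\|$ for $n\ge m$.

Suppose $j\ge2$, and put $M=j-m\ge m$. The $M$ largest coefficients of $f$ outside $A$ have modulus at least $a_j(f)$. So the three vectors have greedy orderings with the same first $M$ entries, all outside $A$.

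At most $3M/2$ pairs $(\theta,n)$ with $n\le M$ are bad. Now $5m\le5(j+5)/6<j+4$, and therefore
$$3M/2<2(M-m+1).$$
Thus some $n\in[m,M]$ is good for two distinct values $\theta,\theta'$. The two greedy residuals have norm at most $C\|f\|$ and differ by $(\theta-\theta')z$. This proves (5.1).

Suppose $j=1$. If $|f_i|$ attains its maximum outside $A$, the same subtraction works with $n=1$. Otherwise $A$ is the greedy singleton of $f$, and
$$\|z\|^p\le\|G_1f\|^p\le(1+C^p)\|f\|^p\le2C^p\|f\|^p.$$

**Step 2: $g_N^p\le13C^p$.** Fix $f$, a greedy ordering, and $1\le j\le N$. The interval $[\lceil j/2\rceil,j]$ contains more than $j/2$ integers, so it contains a good step $n$. The vector $G_jf-G_nf$ belongs to $\Sigma_n$, and its coefficients have modulus at most $a_n(f)$. By (2.1),
$$\|f-G_jf\|^p\le(C^p+\lambda_N^p)\|f\|^p\le13C^p\|f\|^p.$$

**Step 3: $k_N(\varepsilon)^p\le28C^p$.** Let $(f,A)$ be $\varepsilon$-admissible, with $1\le m=|A|\le N$, and put $r=\lfloor\varepsilon m\rfloor$. By admissibility, $f$ has a greedy ordering whose first $r$ entries avoid $A$.

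Let $B\subset A$ satisfy $1\le|B|\le\lceil m/2\rceil$. Put $x=f+T\mathbf 1_B$, with $T>2\|f\|_\infty$. There is a greedy ordering of $x$ that lists $B$ first and those $r$ entries next. For $0\le u\le r$,
$$x-G_{|B|+u}x=f-G_uf-S_Bf,\qquad\sigma_{|B|+u}(x)\le\|f\|.$$
The steps $|B|+u$ lie in $[1,m]$, and there are $r+1>\varepsilon m$ of them. So one of them is good, which gives
$$\|S_Bf\|^p\le(C^p+g_N^p)\|f\|^p\le14C^p\|f\|^p.$$
The set $A$ is a disjoint union of at most two such sets $B$. This proves Step 3 and the lower bound for $C_N(\varepsilon)$.

**The lower bound for $O_N(\varepsilon)$.** Put $C=O_N(\varepsilon)$. Since $\lfloor\varepsilon\rfloor=0$, step $1$ is still always good. Use the same test vectors, with the following choices of steps.

- In Step 1 with $j\ge2$, use step $m+\lfloor\varepsilon m\rfloor$ and compare with $\sigma_m$. This step is at most $j-m$. Indeed, $m=1$ when $j\le6$, and $5m/2<(j+4)/2\le j$ when $j\ge7$.
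- In Step 2, use step $n=j+\lfloor\varepsilon j\rfloor$ and compare with $\sigma_j$. The vector $G_nf-G_jf\in\Sigma_j$ has coefficients of modulus at most $a_j(f)$.
- In Step 3, use $u=\lfloor\varepsilon|B|\rfloor\le r$ and compare with $\sigma_{|B|}$.

The three estimates follow with the same constants. Theorem 1 is proved. ∎

## 6. Means and quasi-greedy bases

### Proof of Theorem 2

The distribution inequality follows from Theorem 1(a) with $\varepsilon=2^{-r}$, together with Lemma 5.

Put $\Lambda=\max\{g_N,\lambda_N\}$. For $M\le N$, the proportion of $n\le M$ with $\rho_n(x)>(22+8r)^{1/p}\Lambda$ is at most $2^{-r}$. Therefore
$$\overline C_N\le\Lambda\sum_{r\ge1}2^{1-r}(22+8r)^{1/p}.$$
For $p=1$ the right side is $76\Lambda$.

Conversely, Markov's inequality gives $C_N(1/2)\le2\overline C_N$. By Theorem 1(b), $\Lambda\le2\cdot28^{1/p}\,\overline C_N$. ∎

### Proof of Theorem 3

We use the following inequalities from [9, Lemmas 2.1 and 2.2], proved for complex scalars in [11, Appendix]:
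$$c_1\min_{i\in A}|\beta_i|\,\|\mathbf 1_A\|\le\Big\|\sum_{i\in A}\beta_ie_i\Big\|\le c_2\max_{i\in A}|\beta_i|\,\|\mathbf 1_A\|.\tag{6.1}$$
Here $c_1=(8\sqrt2K^2)^{-1}$ and $c_2=4\sqrt2K$. Their proof uses only the bound on greedy sums of finitely supported vectors, so it applies to our bases.

**(a)** For every set $B$ of cardinality $j$, (6.1) gives $\varphi(j)\le c_2\mu(j)\|\mathbf 1_B\|$. If $B$ is greedy for $f$, it also gives $c_1a_j(f)\|\mathbf 1_B\|\le K\|f\|$. In the other direction, we may test the definition of $\lambda_N$ on the vectors $\mathbf 1_B$. Hence
$$\mu(N)\le\lambda_N\le\frac{Kc_2}{c_1}\mu(N),\qquad g_N\le1+K.\tag{6.2}$$
Now (a) follows from Theorems 1 and 2.

**(b) and (c)** We claim that
$$k_N(\varepsilon)\le c\log_2(2\lambda_N/\varepsilon)\qquad(0<\varepsilon\le1/2).\tag{6.3}$$
We adapt the layer argument of [8, Lemma 8.2] and [11, §5]. If $u>0$ and $B\subset F=\{i:u/2<|f_i|\le u\}$, then
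$$\|S_Bf\|\le c_2u\|\mathbf 1_F\|\le\frac{2c_2}{c_1}\|S_Ff\|\le\frac{4Kc_2}{c_1}\|f\|.\tag{6.4}$$
The last inequality holds because $S_Ff$ is a difference of two greedy sums.

Let $(f,A)$ be $\varepsilon$-admissible, with $|A|\le N$ and $u=\|S_Af\|_\infty>0$. Put $J=\lceil\log_2(2\lambda_N/\varepsilon)\rceil$ and
$$A_s=\{i\in A:2^{-s}u<|f_i|\le2^{1-s}u\}\qquad(1\le s\le J).$$
Write $S_Af=\sum_{s=1}^JS_{A_s}f+z$. With $j$ as in (2.3), we have $\|z\|_\infty\le2^{-J}a_j(f)$ and $\lceil|A|/j\rceil\le2/\varepsilon$. So (2.1) gives $\|z\|\le\|f\|$. Applying (6.4) to each of the $J$ layers proves (6.3).

Part (b) follows from Theorem 1(a) with $\varepsilon=2^{-t}$, together with (6.2) and (6.3). Part (c) follows in the same way from (2.4) with $\delta=r/(2n)$.

**(d)** We use the convexity argument of [12, 2]. By Enflo's renorming theorem we may assume that $X$ is uniformly convex. This changes $K$, $\mu$ and $\rho_n$ only by bounded factors.

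Let $v$ and $w$ be the sums of the vectors $S_{A_s}f$ over two consecutive intervals of indices $s$, with the interval for $v$ first. Then $v$ is a greedy sum of $v-w$, so
$$\max\{\|v\|,\|w\|\}\le(1+K)\|v-w\|.$$
By uniform convexity, there is $\alpha\in(0,1)$, depending only on $X$ and $K$, such that
$$\|v+w\|\le2^\alpha\max\{\|v\|,\|w\|\}.$$
Repeated bisection yields
$$\Big\|\sum_{s=1}^JS_{A_s}f\Big\|\le(2J)^\alpha\max_s\|S_{A_s}f\|.$$
Thus (6.3) improves to $k_N(\varepsilon)\le c\,(\log_2(2\lambda_N/\varepsilon))^\alpha$. Conclude as in (b). ∎

### Proof of Corollary 4

Theorem 3(a) gives $1\Rightarrow2$, and Markov's inequality gives $2\Rightarrow3$. If 3 holds, Theorem 1(b) shows that $g_N$ and $\lambda_N$ are bounded. The basis is therefore quasi-greedy, and it is democratic by (6.2).

For each $t\ge1$, Theorem 3(b) shows that $\{n:\rho_n(x)>\omega_n\}$ has upper density at most $2^{-t}$. Letting $t\to\infty$ proves the last assertion. ∎

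## 7. Sharpness

Let $(\delta_i)$ be the unit vectors of $\ell^1$. The Lindenstrauss system
$$e_i=\delta_i-\tfrac12(\delta_{2i}+\delta_{2i+1})\qquad(i\ge1)$$
is a quasi-greedy basis of its closed span [10]. It is democratic, and $k_N\approx\log(N+1)$ [11, §6].

**Proposition 8.** *For this basis and each $M=4^J$, there is a vector $x$ such that*
$$\#\{n\le M:\rho_n(x)\ge t\}\ge4^{-t-1}M\qquad(t=1,\dots,J-1).$$
*Moreover, for $N\ge2$ and $0<\varepsilon\le1/2$,*
$$C_N(\varepsilon)\approx O_N(\varepsilon)\approx\log\min\{N,1/\varepsilon\}.$$

*Proof.* We start from the vector used in [11, Example 1]. Let $I_j=\{2^j,\dots,2^{j+1}-1\}$ and $\eta_j=2^{-j}\sum_{i\in I_j}\delta_i$. The $\eta_j$ are disjointly supported unit vectors of $\ell^1$, and $2^{-j}\mathbf 1_{I_j}=\eta_j-\eta_{j+1}$. Hence
$$f=\sum_{j=0}^{2J-1}2^{-j}\mathbf 1_{I_j}=\eta_0-\eta_{2J}$$
has norm $2$. Put
$$B=I_0\cup I_2\cup\dots\cup I_{2J-2},\qquad m=|B|=\frac{4^J-1}{3},\qquad x=f+\mathbf 1_B.$$
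Then $\sigma_n(x)\le2$ for $n\ge m$.

The greedy algorithm first removes $B$, and then $I_1,I_3,\dots,I_{2J-1}$ in that order. If $m\le n\le m+4^{J-t-1}$, the last $t$ of these odd levels are untouched. Basis vectors from different odd levels have disjoint supports in $\ell^1$, so $\|x-G_nx\|\ge2t$. All these steps are at most $M$, which proves the first assertion.

For the second, Theorem 3(a) reduces the problem to estimating $k_N(\varepsilon)$. The upper bound follows from $k_N(\varepsilon)\le k_N$ and (6.3). For the lower bound, put $h=\min\{N,\lceil1/\varepsilon\rceil-1\}$. Every pair $(f,A)$ with $|A|\le h$ is $\varepsilon$-admissible. Therefore
$$k_N(\varepsilon)\ge k_h\gtrsim\log(h+1)\ge\log\min\{N,1/\varepsilon\}.\qquad∎$$

Consequently, the term $t$ in Theorem 3(b) and the logarithm in Theorem 3(c) cannot be replaced by functions of smaller order.

Finally, none of the three parameters in Theorem 1(b) can be omitted.

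- Proposition 8 shows that $k_N(\varepsilon)$ is needed.
- Any unconditional basis that is not democratic shows that $\lambda_N$ is needed.
- There are bidemocratic bases that are not quasi-greedy [3]. For these, $\lambda_N$ is bounded and $g_N\to\infty$. By Lemma 5, $k_N(1/2)$ is also bounded, so $g_N$ is needed.
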